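\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{conjecture}{Conjecture}[section]

\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title[Finite planar neofields]{The multiplicative group of a finite planar neofield is cyclic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a weak form of Cramer's rule for finite planar neofields of
arbitrary order, and deduce that their multiplicative groups are cyclic.
We also show that no finite projective plane of even order in
Lenz--Barlotti class II.2 has an abelian homology group.
\end{abstract}
\maketitle

\begin{section}{Introduction}\label{s:intro}
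This paper concerns two Lenz--Barlotti classes, I.4 and II.2, for which
it is not known whether they contain a finite projective plane. The central
result is Theorem \ref{th:main}, a formula for the intersection point of two
lines. It determines the multiplicative group of every finite planar neofield
(Theorem \ref{th:cyclic} below). A simpler product formula, combined with
a recent theorem of Low and Schmidt, gives a result on class II.2
(Theorem \ref{th:two} below).

We begin with the definitions and with the conjecture behind our work.

\begin{definition}\label{d:neo}
A finite planar neofield is a finite set $N$ with an addition and a
multiplication such that:
\begin{enumerate}
\item $(N,+)$ is a loop with neutral element $0$, and $0x=x0=0$ for all $x$.
\item $N^*=N\setminus\{0\}$ is a group under multiplication.
\item Both distributive laws hold.
\item If $a\neq c$, then $ax+b=cx+d$ has exactly one solution $x$.
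\end{enumerate}
\end{definition}

These are the coordinate rings of the finite planes of class at least I.4.
They were studied by Paige \cite{p}, Hughes \cite{h} and Kantor \cite{k}.
Kantor and Pankin \cite{kp} proved that $N^*$ is always abelian. The group
$N^*\times N^*$ acts on the plane as a quasiregular group of type (g) in
the list of Dembowski and Piper \cite{dp}, and every abelian group of that
type arises in this way (see Ghinelli and Jungnickel \cite{gj}). The
following problem goes back to the work of Hughes.

\begin{conjecture}\label{c:field}
Every finite planar neofield is a field.
\end{conjecture}

The conjecture predicts, in particular, that $N^*$ is cyclic. The usual
proof for fields counts the roots of a polynomial, and it is not available
without an associative addition. To our knowledge, the literature contains
this prediction only for the Sylow $2$- and $3$-subgroups of $N^*$
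(see \cite{gj,gjs}). We prove it for all primes and all orders.

\begin{theorem}\label{th:cyclic}
The multiplicative group of a finite planar neofield is cyclic. Consequently,
an abelian collineation group of type {\rm (g)} of a projective plane of order
$n$ is isomorphic to $(\Z/(n-1)\Z)^2$.
\end{theorem}

Next we turn to class II.2, where addition is associative and
distributivity is not assumed. A plane is of class at least II.2
if and only if it has a coordinate ring $R$ with the following properties
(see \cite[Section 3.1]{d}):
\begin{enumerate}
\item[(a)] $(R,+)$ and $(R\setminus\{0\},\cdot)$ are groups, and $0x=x0=0$.
\item[(b)] The lines $y=ax+b$ and $x=c$ make $R\times R$ an affine plane.
\end{enumerate}
The two groups in (a) are the elation group and the homology group of the
plane. Low and Schmidt \cite{ls} have shown that a finite plane for which both
are abelian is Desarguesian, which was a conjecture of Jungnickel and
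de Resmini. For even order we remove the hypothesis on the elation group.

\begin{theorem}\label{th:two}
Let $R$ be finite of even order and satisfy {\rm (a)} and {\rm (b)}. If its
multiplication is commutative, then $R$ is a field. In particular, if $n$ is
even and all groups of order $n-1$ are abelian, then no plane of order $n$
has Lenz--Barlotti class {\rm II.2}.
\end{theorem}

These results fall short of showing that the two classes contain no finite
planes. We do not prove Conjecture \ref{c:field}, and Theorem \ref{th:two}
says nothing about odd orders or non-abelian homology groups.

Here is an outline of the proof of Theorem \ref{th:cyclic}. A line of the plane
defines an element $D$ of the group ring of $G=N^*\times N^*$. Multiplier
arguments study $D$ modulo the primes dividing the order $n$. We work modulo
the divisors of $n-1$. There $D$ is a unit, and the group ring has commuting
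derivations. The logarithmic derivative of $D$ can be computed one coefficient
at a time, and the equality of its mixed partial derivatives is Theorem
\ref{th:main}. If $N^*$ had a quotient $\F_\ell^2$, this theorem would force
the two coordinates of every point of $D$ to have linearly dependent images
in it. A count of differences shows that this cannot happen.
\end{section}

\begin{section}{Logarithmic derivatives in group rings}\label{s:log}
This chapter records the elementary fact about units on which the
argument rests.

Let $G$ be a finite abelian group, written additively, and let $A$ be a
commutative ring. We write elements of $A[G]$ as $\xi=\sum_g\xi(g)[g]$
and put $\xi^*=\sum_g\xi(g)[-g]$. A subset of $G$ is identified with
the sum of its elements in the group ring.

\begin{definition}\label{d:der}
For $\phi\in\Hom(G,A)$ and $\xi\in A[G]$, put
$$\partial_\phi\xi=\sum_g\phi(g)\xi(g)[g].$$
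\end{definition}

Since $\phi$ is additive, $\partial_\phi$ is a derivation of $A[G]$.
Any two of these derivations commute.

\begin{lemma}\label{l:closed}
Let $u$ be a unit of $A[G]$, and put $\omega_\phi=u^{-1}\partial_\phi u$.
Then for all $\phi,\psi\in\Hom(G,A)$ and all $g\in G$,
$$\phi(g)\,\omega_\psi(g)=\psi(g)\,\omega_\phi(g).$$
\end{lemma}
\begin{proof}
The element
$$\partial_\phi\omega_\psi=u^{-1}\partial_\phi\partial_\psi u
-u^{-2}(\partial_\phi u)(\partial_\psi u)$$
is symmetric in $\phi$ and $\psi$. Its coefficient at $g$ is
$\phi(g)\omega_\psi(g)$.
\end{proof}
\end{section}

\begin{section}{The difference set as a unit}\label{s:unit}
In this chapter $N$ is a planar neofield of order $n\geq 3$, and $m=n-1$.
We recall the associated difference set, called a neo-difference set in
\cite{gj}, and compute its logarithmic derivative.

\begin{subsection}{The difference set}\label{ss:diff}
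Let $e\in N^*$ be the solution of $e+1=0$, and put $\theta(x)=ex+1$.
This permutation of $N$ interchanges $0$ and $1$, so it permutes
$N^*\setminus\{1\}$.

\begin{lemma}\label{l:ratio}
For $t\in N^*\setminus\{1\}$, the map $x\mapsto\theta(tx)/\theta(x)$ is a
bijection from $N^*\setminus\{1,t^{-1}\}$ onto $N^*\setminus\{1,t\}$.
\end{lemma}
\begin{proof}
As $N^*$ is abelian, the equation $\theta(tx)=u\theta(x)$ reads
$$(te)x+1=(ue)x+u.$$
For $u=t$ it has no solution, by cancellation in the loop. For $u=1$ its only
solution is $x=0$. For any other $u$ it has only one solution, by Definition
\ref{d:neo}(4). So the map is an injection between two sets with $m-2$ elements.
\end{proof}

From now on $H$ denotes the group $N^*$, \emph{written additively}. The addition
of $N$ will enter only through $\theta$. Thus $\theta$ is a permutation of
$H\setminus\{0\}$, and for each $t\neq0$ we have a bijection
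\begin{equation}\label{e:bij}
H\setminus\{0,-t\}\longrightarrow H\setminus\{0,t\},\qquad
x\mapsto\theta(x+t)-\theta(x).
\end{equation}
Put
$$G=H\oplus H,\qquad D=\{(x,\theta(x))\mid x\in H,\ x\neq0\}.$$
Define $\pi_1,\pi_2,\pi_3:G\longrightarrow H$ by
$$\pi_1(x,y)=x,\qquad \pi_2(x,y)=y,\qquad \pi_3(x,y)=y-x,$$
and let $U_i=\ker\pi_i$. By (\ref{e:bij}), every element outside
$U_1\cup U_2\cup U_3$ is a difference of two elements of $D$ in exactly one way,
and no nonzero element of any $U_i$ is such a difference. Since $|D|=n-2$,
we have in $\Z[G]$
\begin{equation}\label{e:DD}
DD^*=n+G-U_1-U_2-U_3.
\end{equation}

Let $\iota$ be the sum in $H$ of all its elements. Then $2\iota=0$, and the sum
in $G$ of the elements of $D$ is $\sigma=(\iota,\iota)$. Each $\pi_i$ is injective
on $D$, so $\pi_i(D)$ omits exactly one element of $H$, namely
$z_i=\iota-\pi_i(\sigma)$. Hence
$$z_1=z_2=0,\qquad z_3=\iota.$$

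\begin{definition}\label{d:cnu}
For $t\in H\setminus\{0\}$, let $\delta_i(t)$ be the element $d\in D$ with
$\pi_i(d)=z_i+t$, and let $\delta_i(0)=0$. For $g\in G$ put
$$c(g)=\delta_1(\pi_1g)+\delta_2(\pi_2g)+\delta_3(\pi_3g).$$
If $g=d-d'$ with distinct $d,d'\in D$, put $\nu(g)=d$. If $g$ is a nonzero element
of some $U_i$, put $\nu(g)=0$.
\end{definition}

For $g$ outside the $U_i$, the point $\nu(g)$ is the intersection of the lines
$D$ and $g+D$. When $N$ is a field, Cramer's rule for this intersection says
that $\nu(g)=c(g)-g$.
\end{subsection}

\begin{subsection}{The logarithmic derivative}\label{ss:logD}
Fix a divisor $k$ of $m$ and let $A=\Z/k\Z$.

\begin{lemma}\label{l:inverse}
The element $D$ is a unit of $A[G]$, and
$$D^{-1}=(1+U_1+U_2+U_3+5G)\,D^*.$$
\end{lemma}
\begin{proof}
Put $B=G-U_1-U_2-U_3$. By (\ref{e:DD}), $DD^*=1+B$ in $A[G]$. Since $m=0$ in $A$,
we have $G^2=GU_i=U_i^2=0$. For $i\neq j$ the group $G$ is the direct sum of $U_i$
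and $U_j$, so $U_iU_j=G$. It follows that $B^2=6G$ and $B^3=0$. The inverse of
$1+B$ is therefore $1-B+6G$.
\end{proof}

\begin{proposition}\label{p:dlog}
For $\phi\in\Hom(G,A)$ and $g\neq0$, the coefficient of
$D^{-1}\partial_\phi D$ at $g$ is $\phi(\nu(g)-c(g))$.
\end{proposition}
\begin{proof}
Put
$$w=D^*\partial_\phi D=\sum_{d,d'\in D}\phi(d)[d-d'].$$
Then $w(g)=\phi(\nu(g))$, and
$$(Gw)(g)=|D|\,\phi(\sigma)=-\phi(\sigma).$$
The coefficient $(U_iw)(g)$ is the sum of $\phi(d)$ over the pairs $(d,d')$ with
$\pi_i(d')=\pi_i(d)-\pi_i(g)$. For a given $d$ there is exactly one such $d'$,
unless $\pi_i(d)=z_i+\pi_i(g)$, in which case there is none. Hence
$$(U_iw)(g)=\phi(\sigma)-\phi(\delta_i(\pi_ig)).$$
This includes the case $\pi_ig=0$, in which no $d$ is excluded.
By Lemma \ref{l:inverse}, the required coefficient is
$$\phi(\nu(g))+3\phi(\sigma)-\phi(c(g))-5\phi(\sigma).$$
The proposition follows, because $2\sigma=0$.
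\end{proof}
\end{subsection}
\end{section}

\begin{section}{The main theorem}\label{s:main}
We now state the weak form of Cramer's rule and specialize it to one of the
subgroups $U_i$. The notation is that of Chapter \ref{s:unit}.

\begin{theorem}\label{th:main}
Let $k$ divide $m$ and let $\phi,\psi\in\Hom(G,\Z/k\Z)$. For every nonzero $g\in G$,
$$\det\begin{pmatrix}
\phi(g)&\phi(\nu(g)-c(g))\\
\psi(g)&\psi(\nu(g)-c(g))
\end{pmatrix}=0.$$
\end{theorem}
\begin{proof}
Apply Lemma \ref{l:closed} to the unit $D$ and use Proposition \ref{p:dlog}.
\end{proof}

\begin{corollary}\label{c:dependent}
Let $\ell$ be a prime, and suppose that $x\mapsto\bar x$ is a surjective
homomorphism $H\longrightarrow\F_\ell^2$. Then $\bar\iota=0$, and for every
$(x,y)\in D$ the vectors $\bar x$ and $\bar y$ are linearly dependent.
\end{corollary}
\begin{proof}
The fibres of the homomorphism have equal size, so $\bar\iota$ is a multiple of
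the sum of all vectors of $\F_\ell^2$. That sum is zero.

Let $(x,y)\in D$. Since $\pi_3(D)$ omits $\iota$, the element $t=y-x-\iota$ is
nonzero, and $\delta_3(t)=(x,y)$. Take $g=(0,t)\in U_1$. Then $\nu(g)=0$ and
$c(g)=\delta_2(t)+\delta_3(t)$, so that
$$\pi_2(g)=t,\qquad \pi_2(c(g))=t+y.$$
Apply Theorem \ref{th:main} with $k=\ell$, taking for $\phi$ and $\psi$ the two
coordinates of $\overline{\pi_2(\,\cdot\,)}$. We get
$\det(\bar t,\bar t+\bar y)=0$. As $\bar t=\bar y-\bar x$, this says that
$\det(\bar x,\bar y)=0$.
\end{proof}
\end{section}

\begin{section}{The proofs}\label{s:proofs}

\begin{subsection}{Counting differences}\label{ss:count}
\begin{proof}[Proof of Theorem \ref{th:cyclic}]
Suppose that $H$ is not cyclic. Then for some prime $\ell$ there is a surjection
$x\mapsto\bar x$ from $H$ onto $\F_\ell^2$. Let $M=m/\ell^2$ be the order of its kernel.

There are $(\ell^2-1)M$ points $(x,y)\in D$ with $\bar x\neq0$. By Corollary
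\ref{c:dependent}, each of them satisfies $\bar y=\lambda\bar x$ for a unique
$\lambda\in\F_\ell$, which we call its slope. Since $\pi_2$ and $\pi_3$ are
injective on $D$, at most $M$ points have slope $0$ and at most $M$ have slope $1$.
Let $E$ be the set of points with slope different from $0$ and $1$. Then
\begin{equation}\label{e:E}
|E|\geq(\ell^2-3)M>0.
\end{equation}
This is already a contradiction if $\ell=2$, so assume $\ell\geq3$.

Call an ordered pair $((x,y),(x',y'))$ of points of $E$ \emph{transverse} if the
two points have the same slope and $\bar x,\bar x'$ are linearly independent.
Let $C$ be the number of transverse pairs.

\vskip7pt\noindent
{\bf Step 1}: $C>3(\ell^2-3)M^2$.
\vskip7pt

Only $\ell-2$ slopes are available in $E$. By the Cauchy--Schwarz inequality, at
least $|E|^2/(\ell-2)$ ordered pairs, the diagonal ones included, have equal slopes.
For a given $(x,y)\in E$, exactly $(\ell-1)M$ points $(x',y')\in D$ have $\bar x'$
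equal to a nonzero multiple of $\bar x$. Using (\ref{e:E}), we obtain
\begin{align*}
C&\geq |E|\Bigl(\frac{|E|}{\ell-2}-(\ell-1)M\Bigr)\\
&\geq(\ell^2-3)\,\frac{3\ell-5}{\ell-2}\,M^2>3(\ell^2-3)M^2.
\end{align*}

\vskip7pt\noindent
{\bf Step 2}: $C<2(\ell^2-1)M^2$.
\vskip7pt

Fix $t\in H$ with $\bar t\neq0$, and let $L=\F_\ell\,\bar t$. Let $S_t$ be the set
of ordered pairs $((x,y),(x',y'))$ of points of $D$ such that
$$x-x'=t,\qquad \bar y-\bar y'\in L.$$
The preimage of $L$ in $H$ has $\ell M$ elements, among them $0$ and $t$.
So (\ref{e:bij}) gives
$$|S_t|=\ell M-2.$$

There are $(\ell-2)M$ elements $x'\in H$ with $\bar x'\in L\setminus\{0,-\bar t\}$.
For such an $x'$ put $x=x'+t$. Both $\bar x$ and $\bar x'$ are nonzero vectors of
$L$. By Corollary \ref{c:dependent}, the images of $\theta(x)$ and $\theta(x')$ lie
in $L$ as well. We have thus found $(\ell-2)M$ members of $S_t$, and none of them
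is transverse.

On the other hand, a transverse pair of slope $\lambda$ with $x-x'=t$ satisfies
$\bar y-\bar y'=\lambda\bar t$, so it belongs to $S_t$. There are therefore at most
$2M-2$ transverse pairs with $x-x'=t$. Every transverse pair has
$\bar x\neq\bar x'$, and there are $(\ell^2-1)M$ choices of $t$ with $\bar t\neq 0$.
This proves Step 2.

\vskip7pt
The two steps give $3(\ell^2-3)<2(\ell^2-1)$, that is, $\ell^2<7$. This contradicts
$\ell\geq3$, and so $H$ is cyclic. The second assertion follows from the description
of groups of type (g) recalled in Chapter \ref{s:intro}.
\end{proof}

With the structure of $G$ known, Theorem \ref{th:main} takes a simple form.

\begin{corollary}\label{c:cramer}
If $g\in G$ has order $m$, then $\nu(g)-c(g)$ is a multiple of $g$.
\end{corollary}
\begin{proof}
We have $G\simeq(\Z/m\Z)^2$, so $g$ is the first member of a basis of $G$.
Apply Theorem \ref{th:main} with $k=m$ and with $\phi,\psi$ the dual basis.
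It gives $\psi(\nu(g)-c(g))=0$.
\end{proof}
\end{subsection}

\begin{subsection}{The product formula}\label{ss:product}
For Theorem \ref{th:two} we need the following result of Low and Schmidt.

\begin{theorem}[{\cite[Section 6]{ls}}]\label{th:ls}
Let $q$ be a prime power, let $K$ be a multiplicative abelian group of order $q-1$,
and let $f:\F_q^*\longrightarrow K$ be a bijection. Suppose that for all
$b\in\F_q^*$ and $t\in K\setminus\{1\}$ there is exactly one pair $x,x'\in\F_q^*$
with $x-x'=b$ and $f(x)/f(x')=t$. Then there are an additive automorphism $\alpha$
of $\F_q$ and an isomorphism $\kappa:K\longrightarrow\F_q^*$ such that
$\kappa(f(x))=\alpha(x)$ for all $x\in\F_q^*$.
\end{theorem}

In the rest of this section, $R$ is finite, satisfies (a) and (b) of Chapter
\ref{s:intro}, and has commutative multiplication. We write $R^*=R\setminus\{0\}$
multiplicatively and let $j$ be the product of all its elements. The next lemma
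uses the classical device of multiplying all the values of a bijection, as in
Paige's work on abelian groups \cite{p0}.

\begin{lemma}\label{l:product}
For $b\in R^*$, the map $u\mapsto(u+b)/u$ is a bijection from
$R\setminus\{0,-b\}$ onto $R^*\setminus\{1\}$. Moreover, $-b=jb$.
\end{lemma}
\begin{proof}
The values lie in $R^*\setminus\{1\}$. For $t\neq1$ the lines $y=x+b$ and $y=tx$
have at most one common point, so the map is injective. Both sets have $|R|-2$
elements, and hence it is bijective.

Now multiply all the values. The numerators run through $R^*\setminus\{b\}$ and
the denominators through $R^*\setminus\{-b\}$. Therefore
$$j=\frac{j\,b^{-1}}{j\,(-b)^{-1}}=\frac{-b}{b}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:two}]
The abelian group $R^*$ has odd order, so $j=1$. By Lemma \ref{l:product}, every
element of $(R,+)$ is its own inverse. Thus $(R,+)$ is an elementary abelian
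$2$-group, and we may identify it with $(\F_q,+)$, where $q=|R|$.

The first assertion of Lemma \ref{l:product} is now the hypothesis of Theorem
\ref{th:ls}, with $K=R^*$ and $f$ the identity map of the underlying set. The
resulting bijection $\alpha:R\longrightarrow\F_q$ is additive, and on $R^*$ it agrees
with the isomorphism $\kappa$. Hence $R$ is a field. The last assertion follows,
since the multiplicative group of a coordinate ring of order $n$ has order $n-1$.
\end{proof}
\end{subsection}
\end{section}

\end{document}
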